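\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{\noindent Theorem}
\newtheorem{lemma}{\noindent Lemma}
\newtheorem{definition}{\noindent Definition}
\newtheorem{corollary}{\noindent Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{{\cal L}}
\newcommand{\MM}{{\cal M}}
\newcommand{\FF}{{\cal F}}
\newcommand{\CC}{{\cal C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ii}{{\bf i}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{center}
{\bf CLASSIFICATION OF INVARIANT MEASURES\\
FOR THE CONTINUAL CARTAN GROUP\\
ON THE SPACE OF SCHWARTZ DISTRIBUTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We find all measures on the space of scalar or vector Schwartz distributions
on a compact manifold that are finite on compact sets and invariant under the
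continual Cartan group, i.e., under multiplication by smooth positive
functions whose logarithm has zero mean. Each of them is a unique mixture of
ergodic measures $\LL^\sigma$, which are obtained from Vershik's measures
$\LL^\theta$ by giving the atoms independent random directions. Vershik's
uniqueness theorem assumes that the distributions are positive and discrete,
that the measure is homogeneous, and that its Laplace transform is finite. We
assume none of this. Discreteness, and the homogeneity of ergodic measures,
turn out to be consequences of the invariance.
\end{abstract}

\tableofcontents

\section{Introduction}

Positive diagonal matrices with determinant one preserve a great many locally
finite measures on $\R^n$: on each orthant, the Lebesgue measure may be
multiplied by any bounded positive function of the product of the coordinates.
How much of this freedom survives in infinite dimension? Must an ergodic
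invariant measure be homogeneous? And can it live on distributions other than
sums of $\delta$-functions?

This paper answers these questions. Let $m$ be a continuous probability
measure on a compact manifold $X$. The continual Cartan group $\MM_0$ consists
of the smooth positive functions $a$ with
$$\int_X\ln a\,dm=0,$$
and it acts by multiplication on $\R^d$-valued distributions. With every
measure $\sigma$ on $X\times S^{d-1}$ whose projection to $X$ is $\theta m$,
$\theta\ge0$, we associate a measure $\LL^\sigma$ on discrete distributions
$\sum_k r_ku_k\delta_{x_k}$, where $r_k>0$ and $u_k\in S^{d-1}$. Our main
result (Theorem~\ref{main}) is that {\it the ergodic $\MM_0$-invariant
measures that are finite on compact sets are exactly the multiples of the
measures $\LL^\sigma$, and every invariant measure that is finite on compact
sets is a unique mixture of them}. The finiteness assumption cannot be
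omitted; see the concluding remarks.

We recall what was known. The measures $\LL^\theta$ on the cone of positive
discrete measures, among them the infinite-dimensional Lebesgue measure
$\LL^1$, arose in the representation theory of current groups \cite{VGG}.
Tsilevich, Vershik, and Yor \cite[Theorem 4.2]{TVY} characterized them by
multiplicative invariance among the measures that are absolutely continuous
with respect to the law of a L\'evy process. Vershik \cite[\S3.4]{V08} removed
the absolute continuity. He proved that an invariant measure on this cone is a
multiple of $\LL^\theta$ if it is homogeneous of degree $\theta$ and has a
finite continuous Laplace transform. More recently, Dello Schiavo and Sodini
\cite{DS} characterized $\LL^\theta$, on the cone of positive measures, in
terms of projective invariance under multiplicators and invariance under
measure-preserving diffeomorphisms. Symmetric and vector versions of
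$\LL^\theta$ were constructed in \cite{VG,V07}.

These uniqueness theorems concern the positive cone, where invariance and
homogeneity together determine the Laplace transform. In our setting this
method is not available. Without homogeneity, the Laplace transform may be
identically infinite even on the cone. Without positivity, uniqueness fails,
and nothing is known {\it a priori} about the regularity of the distributions.
In the analogy between the Lebesgue and Gaussian measures developed in
\cite{V07,V08}, our theorem corresponds to Schoenberg's description of all
rotation-invariant measures.

The proof rests on one inequality (Theorem~\ref{ineq}). If a distribution is
very singular in some region, then a multiplicator uniformly close to $1$ can
displace it by a fixed distance, and it does so almost along a straight line.
An invariant measure therefore behaves along such lines like the Lebesgue
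measure, which forces volumes to grow too fast. We apply this inequality
twice. With many regions, it leads to homogeneity. With one small region, it
leads to regularity.

Some of the auxiliary devices are borrowed. The splitting of a probability
space into a part where a family of random variables is bounded and a part
where it is hereditarily unbounded follows Brannath and Schachermayer
\cite{BS}. The choice of a seminorm with nearly maximal mean logarithm is a
variant of the log-optimal portfolio argument and of the Maurey--Nikishin
factorization \cite{M}. Random signs are used as in the theory of $L^0$-valued
measures \cite{KW}.

In the second section we construct the measures $\LL^\sigma$ and show that
they are finite on compact sets. In the third section we prove the main
inequality and decompose an invariant measure into homogeneous ones. The
fourth section shows that a homogeneous invariant measure is concentrated on
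finite vector measures. The fifth section completes the classification and
gives its consequences.

\section{Definitions; construction of the measures $\LL^\sigma$}

\subsection{The space and the group}

Let $X$ be a compact smooth manifold, possibly with boundary, and let $m$ be
any Borel probability measure on $X$ without atoms. Fix $d\ge1$. Denote by $D$
the dual of $C^\infty(X,\R^d)$, with the weak topology and the $\sigma$-field
generated by the test functions. Its compact subsets are the closed bounded
ones. The variation of a vector measure $\xi\in D$ is denoted by $|\xi|$, and
the integral of a function $g$ against a measure $\omega$ by $\omega(g)$. Put
$$\MM=\{a\in C^\infty(X):a>0\},\qquad \phi(a)=\exp\int_X\ln a\,dm,\qquad
\MM_0=\ker\phi .$$

\begin{definition}
A measure $\mu$ on $D$ is invariant if $\mu(aE)=\mu(E)$ for all $a\in\MM_0$
and all measurable $E$. It is of degree $\theta$ if
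\begin{equation}\label{deg}
\mu(aE)=\phi(a)^\theta\mu(E)\qquad\mbox{for all }a\in\MM .
\end{equation}
A nonzero invariant measure is ergodic if every set that is preserved
$\bmod\,0$ by each $a\in\MM_0$ is null or has null complement.
\end{definition}

Embed $X$ into a torus $\T^N=\R^N/\mathbb Z^N$. Every smooth function on $X$
extends to $\T^N$. Hence $D$ embeds into the space of distributions on $\T^N$,
with the induced $\sigma$-field and the induced notion of boundedness. This
embedding preserves invariance and finiteness on compact sets. Since $m$ need
not have full support, {\it we may assume in all proofs that $X=\T^N$}.

\subsection{Gamma processes with directions}

Let $S$ be the unit sphere in $\R^d$. For $\theta\ge0$, denote by
$\Sigma_\theta$ the set of positive measures on $X\times S$ whose projection
to $X$ is $\theta m$, and put $\Sigma=\bigcup_{\theta\ge0}\Sigma_\theta$.
Given $\sigma\in\Sigma_\theta$, take a Poisson process $\{(x_k,u_k,r_k)\}$ on
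$X\times S\times(0,\infty)$ with intensity $d\sigma\,r^{-1}e^{-r}dr$. Almost
surely the $x_k$ are distinct and $\sum r_k<\infty$. Put
$$\xi=\sum_k r_ku_k\delta_{x_k},\qquad
\tilde\xi=\sum_k r_k\delta_{(x_k,u_k)} .$$
The second formula defines $\tilde\xi$ for every discrete vector measure
$\xi$, and $\tilde\xi$ determines $\xi$. Let $\Lambda^\sigma$ be the law of
$\xi$.

\begin{definition}
The measure $\LL^\sigma$ is given by
$d\LL^\sigma(\xi)=e^{|\xi|(X)}d\Lambda^\sigma(\xi)$.
\end{definition}

For $\sigma=0$ this is the unit mass at zero. For $d=1$ and
$\sigma=\theta m\times\delta_{+1}$ it is the measure $\LL^\theta$ of
\cite{TVY,V08}. Campbell's formula \cite{K} gives
\begin{equation}\label{lap}
\int e^{-\tilde\xi(g)}\,d\LL^\sigma(\xi)=\exp\Big\{-\int\ln g\,d\sigma\Big\}
\end{equation}
for continuous complex $g$ on $X\times S$ with ${\rm Re}\,g>0$. The real
functions $g\ge1$ already determine the measure. Replacing $g$ by $ag$, we see
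that $\LL^\sigma$ is of degree $\theta$. Since $|\xi|(X)$ has the gamma
distribution under $\Lambda^\sigma$,
\begin{equation}\label{mass}
\LL^\sigma\{|\xi|(X)\le R\}=R^\theta/\Gamma(\theta+1).
\end{equation}

The parameter can be read off from a single point. Consider the weak limit
$$\tau(\xi)=\lim_{n\to\infty}\frac1n\sum_{k:\,r_k>e^{-n}}\delta_{(x_k,u_k)}.$$
By the law of large numbers for Poisson processes,
\begin{equation}\label{lln}
\tau(\xi)=\sigma\quad\mbox{for $\LL^\sigma$-almost all }\xi .
\end{equation}
Whenever the limit exists, $\tau(a\xi)=\tau(\xi)$ for all $a\in\MM$, because
only $o(n)$ terms of the sum are affected.

\subsection{Finiteness on compact sets}

Formula (\ref{mass}) does not show that $\LL^\sigma$ is finite on compact
subsets of $D$, since large neighboring atoms may nearly cancel.

\begin{theorem}\label{fin}
The measures $\LL^\sigma$ are finite on each compact subset of $D$, uniformly
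for bounded $\theta$.
\end{theorem}

\begin{proof}
Cut the torus into half-open cubes $Q$ of side $1/n$, with $n$ even and so
large that $2^N\theta m(Q)\le1/2$ for all $Q$. For the vertices $v$ of this
grid, choose smooth functions $\psi_v$ supported in $\{|x-v|_\infty<1/n\}$
with $\sum\psi_v^2=1$. Let $f=\sum\psi_v\zeta_v$, where the $\zeta_v$ are
independent standard Gaussian vectors in $\R^d$. For each $(x,u)$, the number
$f(x)\cdot u$ is distributed as a standard Gaussian variable $\zeta$.

Apply (\ref{lap}) to $g=\varepsilon-if(x)\cdot u$, average over $f$, and let
$\varepsilon\downarrow0$. This gives
$$\int\exp\Big\{-\frac12\sum_v|\xi(\psi_v)|^2\Big\}d\LL^\sigma
\le\E\prod_Qe^{I_Q},\qquad I_Q=-\int_{Q\times S}\ln|f(x)\cdot u|\,d\sigma.$$
Divide the cubes into $2^N$ classes according to the parities of their
coordinates. Cubes of one class have no common vertices, so the corresponding
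$I_Q$ are independent. By the H\"older and Jensen inequalities,
$$\E\prod_Qe^{I_Q}\le\prod_Q\big(\E e^{2^NI_Q}\big)^{2^{-N}}
\le\prod_Q\big(\E|\zeta|^{-2^N\theta m(Q)}\big)^{2^{-N}},$$
and each expectation on the right is at most $1+\E|\zeta|^{-1/2}<\infty$.
Finally, $\sum_v|\xi(\psi_v)|^2$ is bounded on compact sets.
\end{proof}

\section{From invariance to homogeneity}

\subsection{Tame sets}

Fix an integer $s>N/2$, and let $H\subset D$ be the Sobolev space with the
norm
$$\|\xi\|^2=\sum_{k\in\mathbb Z^N}(1+|k|^2)^{-s}|\hat\xi(k)|^2 .$$
Its closed balls $B_R$ centered at zero are compact in $D$. We have
$\|f\xi\|\le C\|f\|_{C^s}\|\xi\|$ for smooth $f$, and
$\|\xi\|\le C|\xi|(X)$ for measures. Call a measure on $H$ {\it admissible} if
it is invariant and finite on balls. As $s$ grows, the invariant subspaces $H$
exhaust $D$. Thus every invariant measure on $D$ that is finite on compact
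sets is a countable sum of admissible measures, with various $s$.

Given a nonzero admissible $\mu$, fix an equivalent probability measure $\PP$
with $\E\|\xi\|<\infty$. Convergence and boundedness in probability do not
depend on this choice. For an open set $U\subset X$, let $\FF(U)$ be the set
of real $f\in C_c^\infty(U)$ with $|f|\le1$.

\begin{definition}
The set $U$ is tame on $E\subset H$ if
$$\lim_{T\to\infty}\ \sup_{f\in\FF(U)}\PP\{\xi\in E:\|f\xi\|>T\}=0.$$
If this holds for $E=H$, we say that $U$ is tame.
\end{definition}

The class of sets on which $U$ is tame is closed under countable unions, so it
has a largest element $\bmod\,0$. Denote the complement of this element by
$W(U)$. The class is preserved by each $a\in\MM_0$, because $a$ is a bounded
operator that commutes with $f$ and preserves null sets. Hence $W(U)$ is
invariant $\bmod\,0$.

Put $q(f)=\E\min(1,\|f\xi\|)$.

\begin{lemma}\label{signs}
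Let $U$ be tame and $\varepsilon>0$. There is $n$ such that
$\min_iq(f_i)<\varepsilon$ for any $f_1,\dots,f_n\in\FF(U)$ with disjoint
supports.
\end{lemma}

\begin{proof}
All the sums $\sum\pm f_i$ lie in $\FF(U)$. For vectors $v_i$ in a Hilbert
space and independent random signs, $\|\sum\pm v_i\|^2$ has mean
$M=\sum\|v_i\|^2$ and second moment at most $3M^2$. By the Paley--Zygmund
inequality, it is at least $M/2$ with probability at least $1/12$. So for
$M(\xi)=\sum\|f_i\xi\|^2$ we have
$$\PP\{M>2T^2\}\le12\sup_{f\in\FF(U)}\PP\{\|f\xi\|>T\}.$$
Therefore $\frac1n\sum q(f_i)\le\E\min(1,\sqrt{M/n})\to0$ as $n\to\infty$,
uniformly in the choice of the $f_i$.
\end{proof}

On $W(U)$ we need multiplicators for which $f\xi$ is large while the vectors
$f^j\xi$ are not much larger. For $K=1,2,\dots$ put
$$[f]_K=\sum_{|\alpha|\le s}
\frac{\|\partial^\alpha f\|_\infty}{\alpha!\,K^{|\alpha|}} .$$
Then $[fg]_K\le[f]_K[g]_K$, and $[f]_K$ decreases to $\|f\|_\infty$ as
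$K\to\infty$. Let $\CC_K(U)$ be the set of seminorms on $H$ of the form
$$Y(\xi)=\sum_{i=1}^\infty p_i\|f_i\xi\|,\qquad p_i\ge0,\quad\sum p_i=1,\quad
f_i\in C_c^\infty(U),\quad[f_i]_K\le1 .$$
This set is closed under countable convex combinations, and under the maps
$Y\mapsto Y(g\,\cdot)$ with $[g]_K\le1$.

\begin{lemma}\label{gauge}
There are $Y_K\in\CC_K(U)$ such that $Y_K\to\infty$ in probability on $W(U)$
and
\begin{equation}\label{dom}
\PP\{Z>T(1+Y_K)\}\le2/\ln T\qquad\mbox{for all }Z\in\CC_K(U),\ T>1 .
\end{equation}
\end{lemma}

\begin{proof}
The functional $\E\ln(1+Y)$ is bounded on $\CC_K(U)$. Choose $Y_K$ at which it
is within $1$ of its supremum. Comparing $Y_K$ with $(Y_K+Z)/2$, we get
$$\E\ln\Big(1+\frac Z{1+Y_K}\Big)\le1+\ln2<2,$$
and (\ref{dom}) follows.

Let $\rho$ be a weak limit point of $(1+Y_K)^{-1}$ in $L^2(\PP)$. If
$2f\in\FF(U)$, then $[f]_K\le1$ for large $K$. On the event $\|f\xi\|>T^2$,
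either $1+Y_K\ge T$ or $\|f\xi\|>T(1+Y_K)$. Hence
$$\E\big[\rho\,\one_{\{\|f\xi\|>T^2\}}\big]\le1/T+2/\ln T .$$
Thus $U$ is tame on each set $\{\rho>\varepsilon\}$, so $\rho=0$ on $W(U)$.
Since $\rho$ was an arbitrary limit point,
$\E[(1+Y_K)^{-1}\one_{W(U)}]\to0$.
\end{proof}

\subsection{The main inequality}

For a closed set $F\subset X$, consider the compact subset of $D$
$$G(F,R,J)=\{\xi+v:\ \|\xi\|\le R,\ \|v\|\le J,\ \supp v\subset F\}.$$

\begin{theorem}\label{ineq}
Let $\mu$ be admissible, and let $U_1,\dots,U_n$ be open sets with disjoint
closures. Put $F=\bigcup\overline{U_l}$ and $W=\bigcap W(U_l)$. Then for all
$R,J>0$,
$$\mu(W\cap B_R)\le(2R/J)^n\,\mu\big(G(F,2R,2J)\big).$$
\end{theorem}

\begin{proof}
Write $G=G(F,2R,2J)$. A parameter $T$ will tend to infinity. The constants $C$
depend only on $s,R,J$ and the sets $U_l$.

\smallskip
1. {\it The choice of multiplicators.} By Lemma~\ref{gauge}, we can choose
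$K=K(T)$ and seminorms
$$Y_l(\xi)=\sum_ip_{li}\|f_{li}\xi\|\in\CC_K(U_l),\qquad l=1,\dots,n,$$
satisfying (\ref{dom}), so that $\PP\{\xi\in W:\min_lY_l(\xi)<T^3\}\to0$. The
seminorms
$$Z_{li}(\xi)=\sum_{j\ge1}2^{-j-1}\big(\|f_{li}^j\xi\|+Y_l(f_{li}^j\xi)\big),
\qquad Z_l=\sum_ip_{li}Z_{li}$$
also belong to $\CC_K(U_l)$. For a multi-index $\ii=(i_1,\dots,i_n)$, put
$$\kappa_\ii(\xi)=\prod_{l=1}^n\frac{p_{li_l}\|f_{li_l}\xi\|}{Y_l(\xi)},$$
with $\kappa_\ii=0$ if some $Y_l$ vanishes. Elsewhere
$\sum_\ii\kappa_\ii=1$. Let $E_\ii$ be the set of $\xi\in W\cap B_R$ such
that, for all $l$,
\begin{equation}\label{good}
Y_l(\xi)\ge T^2,\qquad\|f_{li_l}\xi\|\ge T^2,\qquad
Z_{li_l}(\xi)\le T\|f_{li_l}\xi\| .
\end{equation}
For fixed $\xi$ and $l$, the multi-indices violating the second condition have
total $\kappa$-weight at most $T^2/Y_l$. Those violating the third have weight
at most $Z_l/(TY_l)$. Both bounds tend to zero in probability on $W$, the
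latter by (\ref{dom}). Since $\mu(B_R)<\infty$, we conclude that
\begin{equation}\label{cover}
\sum_\ii\int_{E_\ii}\kappa_\ii\,d\mu\longrightarrow\mu(W\cap B_R).
\end{equation}

\smallskip
2. {\it The orbits are almost flat.} Fix $\ii$, and write $f_l=f_{li_l}$ and
$\kappa=\kappa_\ii$. For $t\in\R^n$ put
$$a_t=\exp\sum_lt_l\big(f_l-m(f_l)\big)\in\MM_0,\qquad
L_\xi t=\sum_lt_lf_l\xi .$$
Multiplying $L_\xi t$ by fixed smooth functions that separate the sets $U_l$,
we obtain
\begin{equation}\label{sep}
\sum_l|t_l|\,\|f_l\xi\|\le C\|L_\xi t\| .
\end{equation}
Let $V(\xi)$ be the volume of the ellipsoid $\{t:\|L_\xi t\|\le1\}$. It is
positive and finite where $\kappa>0$. Elsewhere we put $\kappa/V=0$.

Suppose that $\xi\in E_\ii$ and $\|L_\xi t\|\le J$, and let $\eta=a_t\xi$. By
(\ref{good}) and (\ref{sep}), we have $|t_l|\,\|f_l\xi\|\le C$ and
$|t_l|\le CT^{-2}$. The supports of the $f_l$ are disjoint, so
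$$\eta=\beta\Big(\xi+\sum_lw_l\Big),\qquad
w_l=\sum_{j\ge1}\frac{t_l^j}{j!}f_l^j\xi,\qquad|\beta-1|\le CT^{-2},$$
where $\beta$ is a number. By (\ref{good}),
$\|f_l^j\xi\|+Y_l(f_l^j\xi)\le2^{j+1}T\|f_l\xi\|$ for all $j\ge1$. Summing the
series gives
$$\|w_l-t_lf_l\xi\|\le Ct_l^2T\|f_l\xi\|\le C/T,$$
$$\|f_lw_l\|+Y_l(w_l)\le C|t_l|T\|f_l\xi\|\le CT .$$
Both $f_l$ and $Y_l$ annihilate $w_{l'}$ for $l'\ne l$. Using the first two
conditions in (\ref{good}), we find that
$$\|f_l\eta-f_l\xi\|\le\frac CT\|f_l\xi\|,\quad
|Y_l(\eta)-Y_l(\xi)|\le\frac CTY_l(\xi),\quad
\|\eta-\xi-L_\xi t\|\le\frac CT .$$
The first of these bounds and (\ref{sep}) give
$\|L_\eta t'-L_\xi t'\|\le CT^{-1}\|L_\xi t'\|$ for all $t'\in\R^n$. Hence,
for large $T$,
\begin{equation}\label{flat}
\eta\in G,\qquad\|\eta-L_\eta t\|\le2R,\qquad
\frac{\kappa(\xi)}{V(\xi)}\le\Big(1+\frac CT\Big)\frac{\kappa(\eta)}{V(\eta)} .
\end{equation}

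\smallskip
3. {\it Comparison of volumes.} By (\ref{flat}) and the invariance of $\mu$
under each $a_t$,
\begin{align*}
J^n\int_{E_\ii}\kappa\,d\mu
&=\int_{\R^n}dt\int_{E_\ii}\one_{\{\|L_\xi t\|\le J\}}
\frac{\kappa(\xi)}{V(\xi)}\,d\mu(\xi)\\
&\le\Big(1+\frac CT\Big)\int_{\R^n}dt\int_G
\one_{\{\|\eta-L_\eta t\|\le2R\}}\frac{\kappa(\eta)}{V(\eta)}\,d\mu(\eta).
\end{align*}
Let $L_\eta t_0$ be the orthogonal projection of $\eta$ to the range of
$L_\eta$. The condition $\|\eta-L_\eta t\|\le2R$ implies
$\|L_\eta(t-t_0)\|\le2R$, so it defines a set of $t$ of volume at most
$(2R)^nV(\eta)$. Consequently,
$$\int_{E_\ii}\kappa_\ii\,d\mu\le(1+C/T)(2R/J)^n\int_G\kappa_\ii\,d\mu .$$
It remains to sum over $\ii$ and apply (\ref{cover}).
\end{proof}

\subsection{The decomposition according to the degree}

\begin{lemma}\label{mono}
If $\mu$ is admissible, then $\mu(\lambda^{-1}E)\le\mu(E)$ for every number
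$\lambda>1$ and every Borel set $E\subset H$.
\end{lemma}

\begin{proof}
The support of $m$ is infinite. So for each $n$ there are $n$ open sets of
positive $m$-measure with disjoint closures. For these sets,
Theorem~\ref{ineq} with $J=4R$ gives $\mu(W\cap B_R)\le2^{-n}\mu(B_{10R})$.
Thus the intersection of the sets $W(U)$, over all the countably many $U$ so
chosen, is null. Splitting $\mu$ into countably many admissible parts, we may
assume that one open set $U$ with $m(U)>0$ is tame.

The set $U$ contains arbitrarily many disjoint balls centered in $\supp m$. By
Lemma~\ref{signs}, there are $\chi_k\in\FF(U)$ such that $\chi_k\ge0$,
$m\{\chi_k=1\}>0$, and $\chi_k\xi\to0$ almost everywhere. As $c$ increases
from $0$ to $1$, the integral $\int\ln(1-c\chi_k)\,dm$ decreases continuously
from $0$ to $-\infty$. Hence $a_k=\lambda(1-c_k\chi_k)\in\MM_0$ for a suitable
$c_k\in(0,1)$. Now $a_k\xi\to\lambda\xi$ almost everywhere, and for an open
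set $O\subset H$ Fatou's lemma gives
$$\mu\{\lambda\xi\in O\}\le\liminf_k\mu\{a_k\xi\in O\}=\mu(O).$$
Since $\mu$ is finite on balls, it is outer regular, and the inequality
extends to all Borel sets.
\end{proof}

\begin{theorem}\label{dec}
Every admissible measure is an integral $\int\mu_\theta\,d\pi(\theta)$ over
$\theta\ge0$, where $\mu_\theta$ is an admissible measure of degree $\theta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{mono}, for $h>0$ the operation
$\mu\mapsto\mu-\mu(e^{-h}\,\cdot)$, defined on bounded sets, preserves the
class of admissible measures. Iterating it, we see that for a bounded Borel
set $E$ the function $g(t)=\mu(e^{-t}E)$ satisfies
$$\sum_{j=0}^k(-1)^j\binom kjg(t+jh)\ge0\qquad(t\in\R,\ h>0,\ k\ge0).$$
By Bernstein's theorem \cite[Ch.~IV]{W}, such a function is the Laplace
transform of a unique positive measure $\rho_E$ on $[0,\infty)$:
$$\mu(e^{-t}E)=\int e^{-\theta t}\,d\rho_E(\theta),\qquad t\in\R .$$
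By the uniqueness, $\rho_E$ is countably additive in $E$. Since
$a/\phi(a)\in\MM_0$, the uniqueness also gives
$d\rho_{aE}=\phi(a)^\theta d\rho_E$ for $a\in\MM$.

A finite positive bimeasure on standard Borel spaces extends to a measure on
their product \cite[III.74]{DM}. So the $\rho_E$ define a measure on
$H\times[0,\infty)$ with first marginal $\mu$. Disintegrating it, we can write
$d\rho_E(\theta)=\mu_\theta(E)\,d\pi(\theta)$ with a probability measure
$\pi$. For $\pi$-almost all $\theta$, the measure $\mu_\theta$ is finite on
balls and satisfies (\ref{deg}) for all $a$ from a countable dense subset of
$\MM$. Integrating bounded continuous functions with bounded support in $H$,
we extend (\ref{deg}) to all $a\in\MM$.
\end{proof}

For an admissible measure of degree $0$, the value $\mu(B_R)$ does not depend
on $R$, so the measure is concentrated at zero.

\section{The absence of distributions of positive order}

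In this section $\mu$ is a nonzero admissible measure of degree $\theta>0$.

\subsection{Multiplication by step functions}

\begin{lemma}\label{growth}
If $F$ is closed and $\theta m(F)<1/2$, then
$\mu(G(F,R,J))\le C_{F,R}\sqrt J$ for all $J\ge1$. Moreover, the whole space
$X$ is tame.
\end{lemma}

\begin{proof}
Take a smooth $\psi$ such that $0\le\psi\le1$, $\psi=1$ near $F$, and
$\theta m(\supp\psi)\le1/2$. The multiplicator $a=1-(1-1/J)\psi$ sends an
element $\xi+v$ of $G(F,R,J)$ to $a\xi+v/J$, which lies in a ball independent
of $J$. Since $\phi(a)^\theta\ge J^{-1/2}$, the first claim follows from
(\ref{deg}).

Now Theorem~\ref{ineq} with $n=1$ and $J\to\infty$ shows that every open set
$U$ with $\theta m(\overline U)<1/2$ is tame. Finitely many such sets cover
$X$, and a partition of unity gives the second claim.
\end{proof}

Call a closed set $F\subset X$ {\it negligible} if $m(F)=0$ and
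$$\inf_{O}\ \sup_{f\in\FF(O)}q(f)=0,$$
where $O$ runs over the open neighborhoods of $F$. A partition of unity shows
that a finite union of negligible sets is negligible. By Lemmas~\ref{signs}
and~\ref{growth}, in a family of disjoint closed sets this infimum can exceed
a given $\varepsilon>0$ only finitely many times. So all but countably many of
the coordinate hyperplanes $\{x^{(i)}=c\}$ of the torus are negligible.

A {\it box} is a product of half-open arcs whose faces lie on negligible
hyperplanes. A {\it step function} is a linear combination of indicators of
boxes. Let $\cal A$ be the algebra generated by the smooth functions and the
step functions.

\begin{lemma}\label{step}
For every $b\in\cal A$ one can define $b\xi\in H$, for almost all $\xi$, so
that the following statements hold.

{\rm1.} The product $b\xi$ is linear in $b$, is the usual one for smooth $b$,
and is supported in $\supp b$.

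{\rm2.} If $b^{(n)}\to0$ uniformly, then $b^{(n)}\xi\to0$ in probability.

{\rm3.} If $a$ is a positive step function, then $b(a\xi)=(ba)\xi$ almost
everywhere, and
\begin{equation}\label{stepinv}
\mu\{\xi:a\xi\in E\}=\phi(a)^{-\theta}\mu(E).
\end{equation}
\end{lemma}

\begin{proof}
The function $b$ is smooth outside a negligible set $F$. Take uniformly
bounded smooth functions $b_k$ that coincide with $b$ outside the
$1/k$-neighborhood of $F$. By negligibility, the sequence $b_k\xi$ is Cauchy
in probability, and its limit depends neither on $F$ nor on the $b_k$. Denote
the limit by $b\xi$. It is linear in $b$, and $g(b\xi)=(gb)\xi$ for smooth
$g$.

One possible choice is $b_k=(1-\chi_k)b$, where $0\le\chi_k\le1$ is a cutoff
equal to $1$ near $F$. Then $|b_k|\le|b|$, which proves claim 1. It also shows
that $q(b)\le\sup_{f\in\FF(O)}q(f)$ whenever $|b|\le1$ and
$\supp b\subset O$, and that the tameness of $X$ extends to all
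$b\in\cal A$ with $|b|\le1$. The latter gives claim 2. The former shows that
$b^{(n)}\xi\to0$ in probability also when the $b^{(n)}$ are uniformly bounded
and their supports shrink to a negligible set.

For a positive step function $a$, use the approximations
$a_k=(1-\chi_k)a+\chi_k\in\MM$. Since $\phi(a_k)\to\phi(a)$, Fatou's lemma
along a subsequence gives the inequality $\le$ in (\ref{stepinv}), as in
Lemma~\ref{mono}. In particular, preimages of null sets under
$\xi\mapsto a\xi$ are null. We may therefore pass to the limit on both sides
of $b_k(a\xi)=(b_ka)\xi$, which gives $b(a\xi)=(ba)\xi$. Thus $a$ and $1/a$
act as mutually inverse maps $\bmod\,0$, and the inequality for $1/a$ yields
the opposite inequality for $a$.
\end{proof}

\subsection{Finiteness of the variation}

We will twice use the following consequence of the uniqueness of the Haar
measure. Suppose that a measure on $\Omega\times(0,\infty)^n$ is homogeneous
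of degree $\gamma_j$ in the coordinate $r_j$ for each $j$, and that its
restriction to $\Omega\times[1,2]^n$ has a $\sigma$-finite projection to
$\Omega$. Then it is the product of a measure on $\Omega$ and
$\prod_jr_j^{\gamma_j-1}dr_j$.

\begin{theorem}\label{reg}
Almost every $\xi$ is a finite vector measure.
\end{theorem}

\begin{proof}
Fix a unit vector $e\in\R^d$, regarded as a constant test function. Let $A$ be
a box with $\theta m(A)<1/2$, partitioned into boxes $A_1,\dots,A_n$, and put
$y_j(\xi)=\langle\one_{A_j}\xi,e\rangle$. We claim that for $J\ge1$,
\begin{equation}\label{var}
\mu\Big\{\xi\in B_R:\sum_j\max(y_j,0)>J\Big\}
\le\frac{4R}J\,\mu\big(G(\overline A,R,J)\big).
\end{equation}

For a nonempty $I\subset\{1,\dots,n\}$, let $\Omega_I$ be the set where
$y_j>0$ exactly for $j\in I$, and let $A_I=\bigcup_{j\in I}A_j$. On $\Omega_I$
write
$$\xi=\xi'+r\omega,\qquad r\omega=\one_{A_I}\xi,\qquad r>0,\quad\|\omega\|=1.$$
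Here $r\ge\sum_j\max(y_j,0)$. By Lemma~\ref{step}, the multiplicator equal to
$\lambda$ on $A_I$ and to $1$ elsewhere preserves $\Omega_I$, $\xi'$, and
$\omega$, and multiplies $r$ by $\lambda$. By (\ref{stepinv}), the restriction
of $\mu$ to $\Omega_I$ is therefore the product of a measure in
$(\xi',\omega)$ and $r^{\gamma-1}dr$, where $\gamma=\theta m(A_I)\in[0,1]$.

Fix $(\xi',\omega)$. The set of $r\ge J$ with $\xi'+r\omega\in B_R$, if
nonempty, is an interval $[r_0,r_1]$ of length at most $2R$. Its weight is at
most $2Rr_0^{\gamma-1}$. On the other hand, $\supp\omega\subset\overline A$,
so $\xi'+r\omega\in G(\overline A,R,J)$ for all $r\in[r_0,r_0+J]$. Since
$J\le r_0$, this interval has weight at least $Jr_0^{\gamma-1}/2$. Integrating
over $(\xi',\omega)$ and summing over the disjoint sets $\Omega_I$, we obtain
(\ref{var}).

By Lemma~\ref{growth}, the right-hand side of (\ref{var}) is $O(J^{-1/2})$,
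and it does not depend on the partition. Take a refining sequence
${\cal P}_n$ of partitions of $X$ into boxes, with mesh tending to zero and
with $\theta m(A)<1/2$ for $A\in{\cal P}_1$. The sums in (\ref{var}) increase
under refinement. Applying (\ref{var}) to $e$ and $-e$, we conclude that
$$M(\xi)=\sup_n\sum_{A\in{\cal P}_n}|\langle\one_A\xi,e\rangle|<\infty$$
almost everywhere.

A smooth function $g$ is a uniform limit of step functions constant on the
boxes of ${\cal P}_n$. By claim 2 of Lemma~\ref{step},
$|\langle\xi,ge\rangle|\le M(\xi)\|g\|_\infty$ almost everywhere. Letting $g$
run over a countable dense subset of $C^\infty(X)$ and $e$ over a basis, we
see that almost every $\xi$ is a measure.
\end{proof}

\section{The classification of invariant measures}

\subsection{Measures of a given degree}

\begin{lemma}\label{hom}
An admissible measure $\mu$ of degree $\theta$ equals
$\int\LL^\sigma d\nu(\sigma)$ for some finite measure $\nu$ on
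$\Sigma_\theta$.
\end{lemma}

\begin{proof}
We may assume that $\theta>0$ and $\mu\ne0$. By Theorem~\ref{reg} and
homogeneity, $\mu\{|\xi|(X)\le R\}=cR^\theta$ with $0<c<\infty$. So we can
normalize $\mu$ to make $d\PP=e^{-|\xi|(X)}d\mu$ a probability measure. The
argument of \cite[\S3.4]{V08} now applies to $|\xi|$: by (\ref{deg}),
$$\int e^{-|\xi|(a)}\,d\mu=\phi(a)^{-\theta},\qquad a\in\MM .$$
Hence under $\PP$ the measure $|\xi|$ is the gamma process with parameter
measure $\theta m$. In particular, $\xi$ is almost surely discrete and does
not charge a given $m$-null set. It follows that the products of
Lemma~\ref{step} are the ordinary products of a function and a measure.

It remains to find the law of the directions of the atoms. Take the partitions
${\cal P}_n$ as above, and let $A_j$ be the boxes of ${\cal P}_n$ with
$\theta_j=\theta m(A_j)>0$. Write $\one_{A_j}\xi=r_j\omega_j$, where
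$r_j=|\xi|(A_j)$. By (\ref{stepinv}), $\mu$ is the product of a measure in
$(\omega_j)$ and $\prod r_j^{\theta_j-1}dr_j$. So under $\PP$ the $r_j$ are
independent gamma variables with parameters $\theta_j$, independent of the
collection $(\omega_j)$. For a continuous function $g\ge0$ on $X\times S$ we
get
\begin{equation}\label{cond}
\E e^{-\tilde\xi(g)}
=\E\exp\Big\{-\sum_j\theta_j\ln\big(1+\tilde\omega_j(g)\big)\Big\}.
\end{equation}

The probability measures $\tilde\omega_j$ are typically close to point masses.
Let $c_j$ be the sum of the squares of the atoms of $\tilde\omega_j$. For the
gamma process, $\E r_j^2c_j=\theta_j$ and $\E r_j^2=\theta_j(1+\theta_j)$. By
independence, $\E(1-c_j)=\theta_j/(1+\theta_j)\le\theta_j$. Taylor's formula
gives
$$0\le\ln\big(1+\tilde\omega_j(g)\big)-\tilde\omega_j\big(\ln(1+g)\big)
\le\tfrac12{\rm Var}_{\tilde\omega_j}(g)\le\|g\|_\infty^2(1-c_j).$$
Put $\sigma_n=\sum_j\theta_j\tilde\omega_j$. Then (\ref{cond}) implies
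$$\big|\E e^{-\tilde\xi(g)}-\E e^{-\sigma_n(\ln(1+g))}\big|
\le\|g\|_\infty^2\sum_j\theta_j^2\longrightarrow0,$$
since $m$ has no atoms.

The random measures $\sigma_n$ lie in the compact set of measures of mass
$\theta$ on $X\times S$. Let $\nu$ be a weak limit point of their laws. Since
$\sigma_n(A\times S)=\theta m(A)$ for $A\in{\cal P}_n$, the measure $\nu$ is
concentrated on $\Sigma_\theta$. We obtain
$$\E e^{-\tilde\xi(g)}=\int e^{-\sigma(\ln(1+g))}\,d\nu(\sigma).$$
By (\ref{lap}), this means that $\PP=\int\Lambda^\sigma d\nu$, which proves
the lemma.
\end{proof}

\subsection{The general case and ergodicity}

\begin{theorem}[Classification]\label{main}
Let $X$ be a compact manifold, $m$ a probability measure on $X$ without atoms,
and $D$ the space of $\R^d$-valued distributions on $X$.

{\rm1.} A measure $\mu$ on $D$ is $\MM_0$-invariant and finite on compact sets
if and only if
$$\mu=\int_\Sigma\LL^\sigma\,d\nu(\sigma),$$
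where $\nu$ is a measure on $\Sigma$ with $\int\LL^\sigma(E)\,d\nu<\infty$ for
all compact $E\subset D$. The measure $\nu$ is unique.

{\rm2.} The ergodic measures among these are exactly $c\LL^\sigma$, where
$0<c<\infty$ and $\sigma\in\Sigma$ is arbitrary. For different $\sigma$ they
are mutually singular.
\end{theorem}

\begin{proof}
1. Every such mixture is invariant and finite on compact sets. By (\ref{lln}),
$\nu$ is the image of $e^{-|\xi|(X)}\mu$ under $\tau$, which proves the
uniqueness. It also shows that $\mu$ is a mixture of the $\LL^\sigma$ if and
only if $\tau(\xi)$ is defined and belongs to $\Sigma$ for $\mu$-almost all
$\xi$, and
$$\mu(E)=\int\LL^{\tau(\xi)}(E)\,e^{-|\xi|(X)}\,d\mu(\xi)$$
for all measurable $E$. This condition is preserved under sums and integrals
of measures. By Lemma~\ref{hom}, it holds for admissible measures of any
degree $\theta\ge0$. By Theorem~\ref{dec}, it holds for all admissible
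measures, and hence for all invariant measures on $D$ that are finite on
compact sets.

2. Each $\LL^\sigma$ is finite on compact sets by Theorem~\ref{fin}, and the
mutual singularity follows from (\ref{lln}). Let $E$ be invariant $\bmod\,0$
for $\LL^\sigma$. Then claim 1 applies to $\one_E\LL^\sigma$, and by
(\ref{lln}) the mixing measure is concentrated at $\sigma$. So $\one_E$ is
constant almost everywhere, and $\LL^\sigma$ is ergodic. Conversely, if $\mu$
is ergodic, then the invariant map $\tau$ is constant almost everywhere, so
$\nu$ is concentrated at one point.
\end{proof}

\subsection{The positive cone and the rotation-invariant case}

\begin{corollary}
The invariant measures on the cone of positive scalar distributions that are
finite on compact sets are exactly the mixtures
$\int\LL^\theta d\nu(\theta)$, where $\nu$ is a measure on $[0,\infty)$ such
that
$$\int\frac{R^\theta}{\Gamma(\theta+1)}\,d\nu(\theta)<\infty
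\quad\mbox{for all }R>0 .$$
The ergodic ones are the multiples of $\LL^\theta$, $\theta\ge0$.
\end{corollary}

\begin{proof}
By (\ref{lln}), $\LL^\sigma$ charges the cone only if
$\sigma=\theta m\times\delta_{+1}$. The subsets $\{\xi(X)\le R\}$ of the cone
are compact, and every compact subset lies in one of them. It remains to use
(\ref{mass}).
\end{proof}

\medskip\noindent
{\bf Remarks. 1.} Such a mixture is homogeneous only if $\nu$ is concentrated
at one point, so the corollary contains the uniqueness theorem of \cite{V08}.
It also covers measures such as $\sum_{n\ge1}\sqrt{n!}\,\LL^n$, whose Laplace
transform is infinite at every positive test function.

\smallskip
{\bf2.} On the whole space of scalar distributions, the ergodic measures of a
given degree $\theta>0$ are parametrized, up to a factor, by the measurable
functions $p:X\to[0,1]$ taken $\bmod\,0$. One starts from $\LL^\theta$ and,
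independently for all atoms, gives an atom at $x$ the sign $+$ with
probability $p(x)$.

\medskip
In the vector case, a natural extra symmetry singles out the uniform
distribution of directions. Measures with this symmetry are used in the
representation theory of the current groups $O(n,1)^X$ \cite{VG}.

\begin{corollary}
Let $d\ge2$, and suppose that the measure $\mu$ of Theorem~\ref{main} is also
invariant under the group $C^\infty(X,SO(d))$. Then $\mu$ is a mixture of the
measures $\LL^{\theta m\times\ell}$, $\theta\ge0$, where $\ell$ is the uniform
distribution on $S$.
\end{corollary}

\begin{proof}
An element $g$ of this group sends $\LL^\sigma$ to $\LL^{g\sigma}$, where $g$
acts on $X\times S$ by $(x,u)\mapsto(x,g(x)u)$. By the uniqueness, $\nu$ is
invariant. Restrict $\nu$ to a set $\{\theta\le C\}$, where it is finite by
(\ref{mass}).

Let $\varrho_t$ be the rotation through the angle $2\pi t$ in a coordinate
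plane, and put $g_k(x)=\varrho_{k\cdot x}$ for $k\in\mathbb Z^N$. Suppose that
a continuous function $h$ satisfies $h(x,\varrho_tu)=e^{2\pi ijt}h(x,u)$ with
an integer $j\ne0$. Then
$$(g_k\sigma)(h)=\int e^{2\pi ijk\cdot x}h\,d\sigma$$
are Fourier coefficients of a measure without atoms. By Wiener's lemma, the
averages of $|(g_k\sigma)(h)|^2$ over growing cubes in $\mathbb Z^N$ tend to
zero. But $\int|(g_k\sigma)(h)|^2d\nu$ does not depend on $k$. Hence
$\sigma(h)=0$ for $\nu$-almost all $\sigma$. Taking a countable dense set of
such $h$ for each $j$ and each plane, we see that almost every $\sigma$ is
invariant under all coordinate rotations. These generate $SO(d)$, so
$\sigma=\theta m\times\ell$.
\end{proof}

\bigskip\noindent
{\bf Concluding remarks.}

\smallskip
{\bf1.} Finiteness on compact sets cannot be replaced by $\sigma$-finiteness.
Fix $x\in X$. The measure $dc/c$ on the ray $\{c\delta_x:c>0\}$ is invariant
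and ergodic, and it is even finite on all compact sets that do not contain
zero. Its convolution with $\LL^\theta$ is of degree $\theta$ and lives on
positive discrete measures. This convolution is $\sigma$-finite and singular
with respect to $\LL^\theta$, because $\LL^\theta$-almost no $\xi$ has an atom
at $x$.

\smallskip
{\bf2.} The regularity also fails for general $\sigma$-finite measures. On the
circle, the measure $c^{-2}dc\,db$ on
$\{c\delta_x'+b\delta_x:c>0,\ b\in\R\}$ is invariant, and it is concentrated
on distributions of order one.

\end{document}
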